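\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{openproblems}[theorem]{Open Problems}

\newcommand{\T}{\mathcal T}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\spr}{\operatorname{sp}}
\newcommand{\wid}{\operatorname{width}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\renewcommand{\phi}{\varphi}

\title{On the thickness of generic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perform $N$ steps of a random walk in a braid group, and close up the resulting braid. For plats on at least six strands, we prove that the width of the Khovanov homology, divided by~$N$, converges in probability to a positive constant. For closed braids on at least five strands, we prove that the width grows linearly. It follows that the Turaev genus and the dealternating number of these links are comparable to their crossing number. The proof uses only a few formal properties of the diagonal grading.
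\end{abstract}

\maketitle

\section{Introduction}

The Khovanov homology of a non-split alternating link lies on two adjacent diagonals~\cite{Lee}, and the same holds for quasi-alternating links~\cite{MO}. The number of diagonals spanned by the homology is called the \emph{width}. It measures how far a link is from being alternating, and it gives lower bounds for the Turaev genus and the dealternating number. The width is known for some special families, such as closed $3$-braids~\cite{Lowrance} and adequate links; the latter were used in~\cite{BFLZ} to find positive braid links of large width. Outside such families it is hard to bound from below, because of possible cancellations in the skein exact sequence.

This paper determines the order of magnitude of the width of a generic link. We use the two standard models coming from random walks (see~\cite[Section 3.10]{EZ}): a long random braid on $m$ strands is closed up either in the usual way or as a plat. In both models the link is hyperbolic with high probability~\cite{Ma,IM}.

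The closest earlier result that we know of is due to T.~Ito~\cite{Ito}, who showed that a random closed braid is not alternating. His proof uses the quasimorphism given by the difference between Rasmussen's invariant and the signature. For a symmetric walk of length~$N$, a quasimorphism typically takes values of size $O(\sqrt N)$~\cite{BH}. This method therefore leaves open whether a generic link is nearly alternating, in the sense that its dealternating number is a negligible fraction of its crossing number. On three strands, the width of a symmetric walk does grow sublinearly (Remark~\ref{R:small}).

We show that with five or more strands the answer is different. The following is a short version of our results; the general statement is Theorem~\ref{T:main}.
\smallskip

{\bf Theorem} \ {\sl Let $m\geqslant 5$, and let $Z_N$ be the random walk on the braid group $B_m$ driven by a finitely supported measure whose support generates $B_m$ as a semigroup. Fix a field of coefficients. There is a constant $\lambda>0$ with the following properties.
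\begin{itemize}
\item If $m$ is even, the Khovanov width of the plat closure of $Z_N$, divided by~$N$, converges to $\lambda$ in probability.
\item For every $\epsilon>0$, the Khovanov width of the usual closure of $Z_N$ is at least $(\lambda-\epsilon)N$, with probability tending to~$1$.
\end{itemize}}
\smallskip

Plats on at most four strands have bounded width, so the problem is settled for plats on any number of strands. For closed braids our method leaves out the case $m=4$.

The theorem is an analogue of Furstenberg's theorem on the positivity of Lyapunov exponents~\cite{Furstenberg}, with the extreme diagonal grading in the role of the logarithm of a norm. However, there is no linear action here. Instead we exhibit short $3$-braids which rule out cancellation, whatever the rest of the diagram looks like. The starting point is that the skein exact sequence can only cancel an extreme grading in one relative position of the two smoothings. This observation also underlies \cite{MO,Lowrance,Watson}, and the behaviour of the diagonal grading under rational tangle replacement is studied in depth in~\cite{KWZ}. The additional difficulty for us is that a braid has no room for a general rational tangle. The use of a prescribed subword to control a global property of a long braid is familiar from work on generic pseudo-Anosov braids~\cite{CW,Wiest}.

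Section~\ref{S:statement} states the result for an abstract degree function, and Section~\ref{S:proofs} proves it. Section~\ref{S:examples} contains the applications. We first check the hypotheses for Khovanov homology. We then treat plats and closed braids. Finally we deduce that the Turaev genus and the dealternating number of a generic link are comparable to its crossing number, and that the span of its Jones polynomial falls short of the crossing number by a definite factor.

\section{Statement of the main result}\label{S:statement}

All link diagrams are non-empty, unoriented and drawn on the sphere. The mirror image of $D$ is written $\bar D$. Each crossing has a $0$-smoothing and a $1$-smoothing. We use the convention that the $0$-smoothing of the Artin generator $\sigma_i$ is the trivial tangle, and that its $1$-smoothing is the cup-cap tangle~$e_i$. For $\sigma_i^{-1}$ the two are exchanged.

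\begin{definition}\label{D:degree}
A \emph{degree function} assigns a real number $d(D)$ to each diagram~$D$, subject to three hypotheses.
\begin{itemize}
\item \emph{Invariance hypothesis.} The number $d(D)$ is unchanged by isotopy and by the second and third Reidemeister moves. Adding a disjoint circle increases it by~$1$. Adding a kink changes it by $-\frac12$ if the $0$-smoothing of the kink splits off a circle, and by $+\frac12$ if the $1$-smoothing does.
\item \emph{Skein hypothesis.} Let $D_0,D_1$ be the smoothings of a crossing of~$D$, and put $x=d(D_0)+\frac12$ and $y=d(D_1)-\frac12$. Then
$$d(D)\leqslant \max(x,y),\quad\text{with equality whenever } x\neq y+2.$$
\item \emph{Sum hypothesis.} Both $d(D\sqcup D')$ and $d(D\# D')$ are at least $d(D)+d(D')-1$. Moreover $d(D)+d(\bar D)\geqslant 0$.
\end{itemize}
\end{definition}

Nothing is assumed about the size of the drop when $x=y+2$.

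\begin{notation}
We put $d^+(D)=d(D)$ and $d^-(D)=d(\bar D)$. The \emph{spread} of $D$ is $\spr(D)=d^+(D)+d^-(D)\geqslant 0$.
\end{notation}

\begin{example}
The top diagonal grading of Khovanov homology, suitably normalized, is a degree function. Its spread is $2(\wid-1)$. This is proved in Section~\ref{S:Kh}.
\end{example}

Fix $m\geqslant 3$. Let $\T$ be the finite set of crossingless $(m,m)$-tangles without circles. Let $\T_0\subset\T$ consist of those with at most one strand joining the top to the bottom. We write $\cl(T)$ for the usual closure of a tangle~$T$. For $\beta\in B_m$ and $t\in\T$ we consider the diagram $\cl(\beta t)$. For $t=1$ this is the closed braid. For $m$ even and $t=e_1e_3\cdots e_{m-1}\in\T_0$ it is the plat closure. By invariance, $d^\pm(\cl(\beta t))$ does not depend on the word chosen for~$\beta$.

Let $\mu$ be a finitely supported probability measure on $B_m$ whose support generates $B_m$ as a semigroup. We write $Z_N$ for the product of $N$ independent elements of law~$\mu$.

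\begin{theorem}\label{T:main}
Let $d$ be a degree function. Suppose that $\spr(\cl(\beta t))$ is unbounded as $\beta$ ranges over $B_m$ and $t$ over~$\T_0$. Then there is a constant $\ell>0$ such that:
\begin{itemize}
\item[(a)] for every $t\in\T_0$, the ratio $\spr(\cl(Z_Nt))/N$ converges to $\ell$ in probability;
\item[(b)] for every $t\in\T$ and $\epsilon>0$, we have $\Prob\big(\spr(\cl(Z_Nt))\geqslant(\ell-\epsilon)N\big)\to 1$.
\end{itemize}
\end{theorem}

The theorem rests on a statement about arbitrary diagrams. A \emph{frame} $X$ is a diagram with a hole into which an $(m,m)$-tangle $T$ can be inserted, giving a link diagram~$X(T)$. We put
$$\|X\|^\pm=\max_{t\in\T}d^\pm(X(t)).$$
The next result says that a random braid usually does almost as well as the best crossingless tangle. It is essential that the bounds do not depend on the frame.

\begin{proposition}\label{P:key}
There is a constant $C$, depending only on $m$ and~$\mu$, such that for every frame~$X$, every integer $M\geqslant 2$ and either sign,
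$$\Prob\Big(d^\pm(X(Z_M))\geqslant \|X\|^\pm-CM\Big)\ \geqslant\ 1-\frac{C}{(\log M)^2}.$$
\end{proposition}

\begin{openproblems}
\begin{enumerate}
\item Does the width of a random closed $4$-braid grow linearly? The hypothesis of Theorem~\ref{T:main} fails here, since the links $\cl(\beta t)$ with $t\in\T_0$ have at most two bridges.
\item We expect the diagonal grading of knot Floer homology to give another degree function, but we have not checked this.
\item Is the width linear outside an exponentially unlikely event? Does it satisfy a central limit theorem?
\item Does the alternation number, where the diagram may be altered between crossing changes, also grow linearly?
\end{enumerate}
\end{openproblems}

\section{Proofs}\label{S:proofs}

The letter $C$ denotes positive constants that depend only on $m$, $\mu$ and~$d$; the dependence on $d$ enters only through the degree of a circle, and not at all in Proposition~\ref{P:key}. The value of $C$ may change from line to line. We write $|\beta|$ for the length of $\beta$ in the Artin generators, so that $|Z_N|\leqslant CN$. For a braid $\beta$ we put
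$$\|\beta\|^\pm=\max_{t\in\T_0}d^\pm(\cl(\beta t)),\qquad S(\beta)=\|\beta\|^++\|\beta\|^-\geqslant 0.$$

\begin{lemma}\label{L:Lip}
Let $\alpha,\beta,\gamma$ be braids.
\begin{itemize}
\item[(a)] If $X$ is a frame and $X'(T)=X(\beta T\gamma)$, then $\big|\|X'\|^\pm-\|X\|^\pm\big|\leqslant\frac32(|\beta|+|\gamma|)$.
\item[(b)] $|S(\beta\alpha\gamma)-S(\alpha)|\leqslant 3(|\beta|+|\gamma|)$.
\end{itemize}
\end{lemma}

\begin{proof}
The skein hypothesis gives $d^\pm(D)\leqslant\max(d^\pm(D_0),d^\pm(D_1))+\frac12$. The smoothings of $\sigma_i^{\pm1}t$ are $t$ and $e_it$. The tangle $e_it$ is an element of $\T$ together with at most one circle, and this element is in $\T_0$ if $t$ is. The same holds for $t\sigma_i^{\pm1}$. So one extra generator increases each maximum by at most~$\frac32$. Applying this to the inverse generator gives the opposite inequality.
\end{proof}

We shall twice use the following way of sampling the walk. Suppose that $\nu$ is a probability measure with $\mu^{*L}\geqslant\eta\,\nu$, where $0<\eta<1$. Write $\mu^{*L}=\eta\nu+(1-\eta)\nu'$, and cut the walk into blocks of $L$ steps. We may then declare each block to be \emph{marked} with probability~$\eta$, independently, and sample it from $\nu$ if it is marked and from $\nu'$ if not. Conditionally on the marks and on all the other blocks, a marked block has law~$\nu$. We denote by $p$ the smallest non-zero value of~$\mu$.

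\begin{proof}[Proof of Theorem~\ref{T:main}, assuming Proposition~\ref{P:key}]
We first study $S(Z_N)$, and return to the individual closures at the end. The first step is to show that $S$ is nearly superadditive when two braids are joined by a random one.

\begin{lemma}\label{L:glue}
For all $\beta,\gamma\in B_m$ and $M\geqslant2$, with probability at least $1-C/(\log M)^2$ we have
$$S(\beta Z_M\gamma)\geqslant S(\beta)+S(\gamma)-CM.$$
\end{lemma}

\begin{proof}
Fix a sign, and let $t,t'\in\T_0$ realize $\|\beta\|^\pm$ and $\|\gamma\|^\pm$. Let $j\in\{0,1\}$ be the parity of~$m$. Cut $t=t_1t_2$ and $t'=t_1't_2'$, where $t_1,t_1'$ are crossingless $(m,j)$-tangles and $t_2,t_2'$ are crossingless $(j,m)$-tangles. Consider the frame $X(T)=\cl(\beta\, T\,\gamma\, t_1't_2)$. Then
$$X(t_1t_2')=\cl\big((t_2\beta t_1)(t_2'\gamma t_1')\big).$$
This is the disjoint union (if $j=0$) or a connected sum (if $j=1$) of $\cl(\beta t)$ and $\cl(\gamma t')$. By the sum hypothesis, $\|X\|^\pm\geqslant\|\beta\|^\pm+\|\gamma\|^\pm-1$. Since $t_1't_2\in\T_0$, we also have $\|\beta Z_M\gamma\|^\pm\geqslant d^\pm(X(Z_M))$. Apply Proposition~\ref{P:key} once for each sign, and add.
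\end{proof}

Put $a_n=\E\, S(Z_n)$. By Lemma~\ref{L:Lip} we have $|a_{n+1}-a_n|\leqslant C$, so $a_n\leqslant Cn$ for $n\geqslant1$. Cut a walk of length $n+M+n'$ into three pieces, condition on the outer two, and apply Lemma~\ref{L:glue}. As $S\geqslant0$, we obtain for all $n,n'\geqslant1$ and $M\geqslant2$ that
\begin{equation}\label{E:super}
a_{n+n'}\ \geqslant\ a_{n+M+n'}-CM\ \geqslant\ \Big(1-\frac{C}{(\log M)^2}\Big)(a_n+a_{n'})-CM .
\end{equation}
The choice $M=\lceil\sqrt{n+n'}\,\rceil$ gives
$$a_{n+n'}\geqslant a_n+a_{n'}-F(n+n'),\qquad F(x)=\frac{Cx}{(\log(x+10))^2}.$$
A theorem of de Bruijn and Erd\H os~\cite[Theorem 23]{dBE} says that such an inequality forces $a_n/n$ to have a limit, provided that $F$ is increasing and $\int_1^\infty F(x)x^{-2}\,dx<\infty$. Both conditions hold. We call the limit~$\ell$; it is finite because $a_n\leqslant Cn$.

The second step is to prove that $\ell>0$.

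\begin{lemma}\label{L:unbounded}
The sequence $a_n$ tends to infinity.
\end{lemma}

\begin{proof}
Fix $M$ so large that the probability of failure in Lemma~\ref{L:glue} is at most~$\frac14$. Let $\gamma$ be any braid, and write it as a product of $k\geqslant1$ elements of the support of~$\mu$. Let $\nu$ be the law of $Z_M\gamma Z'_M$, where $Z_M'$ is an independent copy of~$Z_M$. Then $\mu^{*(2M+k)}\geqslant p^k\nu$. For large~$n$ there is a marked block with probability at least~$\frac12$. In that case, using the first marked block, we can write $Z_n=\beta Z_M\gamma Z_M'\beta'$. Two applications of Lemma~\ref{L:glue} show that, with conditional probability at least~$\frac12$,
$$S(Z_n)\geqslant S(\gamma Z'_M\beta')-CM\geqslant S(\gamma)-2CM .$$
Hence $\liminf a_n\geqslant\frac14(S(\gamma)-2CM)$. By hypothesis $S(\gamma)$ can be arbitrarily large, while $M$ does not depend on~$\gamma$.
\end{proof}

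Choose $n_0$ with $a_{n_0}$ large, and put $x_i=a_{2^in_0}$. If $x_i\geqslant4$, then \eqref{E:super} with $n=n'=2^in_0$ and $M=\lceil\sqrt{x_i}\,\rceil$ gives
$$x_{i+1}\geqslant 2x_i\Big(1-\frac{C}{(\log x_i)^2}\Big).$$
We may assume that $x_0\geqslant 4$ and $C/(\log x_0)^2\leqslant\frac14$. By induction $x_i\geqslant(\frac32)^ix_0$. Therefore $\sum_i(\log x_i)^{-2}$ converges, and the product of the factors in parentheses is positive. Thus $x_i/2^i$ is bounded away from zero, and $\ell>0$.

The third step is to show that $S(Z_N)/N$ converges to $\ell$ in probability. Fix $\epsilon>0$ and integers $k,M\geqslant2$. Write $N=kn+(k-1)M+r$ with $0\leqslant r<k$. Cut the walk into $k$ pieces $\beta_1,\dots,\beta_k$ of length~$n$, separated by pieces of length~$M$ and followed by $r$ further steps. By Lemma~\ref{L:Lip} and $k-1$ applications of Lemma~\ref{L:glue}, with probability at least $1-Ck/(\log M)^2$ we have
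$$S(Z_N)\geqslant S(\beta_1)+\dots+S(\beta_k)-CkM .$$
The variables $S(\beta_i)/n$ are independent and bounded by~$C$, and their mean tends to~$\ell$. Chebyshev's inequality yields
$$\limsup_{N\to\infty}\Prob\big(S(Z_N)<(\ell-\epsilon)N\big)\leqslant\frac{C}{k\epsilon^2}+\frac{Ck}{(\log M)^2}.$$
Letting first $M$ and then $k$ tend to infinity, we see that the left hand side is zero. Since $S\geqslant0$, the expectation of the positive part of $\ell-S(Z_N)/N$ tends to zero. As $\E\,S(Z_N)/N\to\ell$, it follows that $S(Z_N)/N\to\ell$ in $L^1$, and hence in probability.

It remains to pass to a given closure. Let $t\in\T$ and $M=\lceil\sqrt N\,\rceil$. Write $Z_N=Z'\beta Z''$, where $Z'$ and $Z''$ consist of the first and the last $M$ steps. Condition on~$\beta$, fix a sign, and let $t_*\in\T_0$ realize $\|\beta\|^\pm$. Apply Proposition~\ref{P:key} first to $Z''$, conditionally on~$Z'$, and then to~$Z'$. With probability at least $1-C/(\log M)^2$,
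$$d^\pm(\cl(Z'\beta Z''t))\geqslant d^\pm(\cl(Z'\beta t_*t))-CM\geqslant d^\pm(\cl(t_*\beta t_*t))-2CM.$$
Since $t_*\in\T_0$, the tangle $t_*tt_*$ is $t_*$ together with some circles. So the last degree is at least $\|\beta\|^\pm$. Adding over both signs and using Lemma~\ref{L:Lip}, we get
$$\spr(\cl(Z_Nt))\geqslant S(Z_N)-C\sqrt N$$
with probability tending to~$1$. This proves~(b). For $t\in\T_0$ we always have $\spr(\cl(Z_Nt))\leqslant S(Z_N)$, which proves~(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:key}]
Most of the work takes place on three strands. Let $\sigma$ be the positive crossing on one pair of adjacent strands, and $\tau$ the negative crossing on the other pair. Let $e$ and $f$ be the corresponding cup-cap tangles. The five crossingless $(3,3)$-tangles are $1,e,f,ef,fe$.

For $R\geqslant1$, define a random word
$$w_R=u\,\sigma^a\tau^b\,v ,$$
where $u$ and $v$ are uniform among the words of length $R$ in $\sigma,\tau$, the exponents $a,b$ are uniform in $\{1,\dots,R\}$, and the four choices are independent.

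\begin{lemma}\label{L:three}
For every frame $X$ for $(3,3)$-tangles and either sign, we have $d^\pm(X(w_R))\geqslant\|X\|^\pm-CR$ with probability at least $1-C/R^2$.
\end{lemma}

\begin{proof}
We treat $d^+=d$. The argument works equally well with $\tau^b\sigma^a$ in place of $\sigma^a\tau^b$. Taking mirror images, which exchanges the roles of $\sigma$ and~$\tau$, then gives the statement for~$d^-$.

For a word $w$ in the letters $\sigma,\tau,e,f$, put
$$\phi(w)=d(X(w))+\tfrac12\big(\#\tau-\#\sigma\big)+\#f-\#e ,$$
where $\#$ counts the occurrences of a letter in~$w$. By the invariance hypothesis, $\phi$ is unchanged by the substitutions
\begin{gather*}
\sigma e=e\sigma=e,\qquad \tau f=f\tau=f,\\
efe=e,\qquad fef=f,\qquad \sigma fe=\tau e,\qquad ef\sigma=e\tau .
\end{gather*}
Those in the first line remove a kink, and those in the second are planar isotopies. If $w'$ and $w''$ are obtained from $w$ by the $0$-smoothing and the $1$-smoothing of one letter, the skein hypothesis becomes
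\begin{equation}\label{E:skein}
\phi(w)\leqslant\max\big(\phi(w'),\phi(w'')\big),\quad\text{with equality whenever }\phi(w')\neq\phi(w'')+2.
\end{equation}
Here the $0$-smoothing deletes a letter $\sigma$, or turns a letter $\tau$ into~$f$. The $1$-smoothing turns $\sigma$ into~$e$, or deletes~$\tau$.

Fix a word $z$ beginning with~$e$. To a word $u$ in $\sigma,\tau$ we attach the pair of numbers $(x,y)=(\phi(ufz),\phi(uz))$. We call $u$ \emph{flat} if $x=y$, and \emph{critical} if $x=y+2$.
\smallskip

{\bf Claim A } If $u$ is flat, then $u\sigma$ and $u\tau$ have the same pair as~$u$. At most $R+1$ words of length $R$ fail to be flat.
\smallskip

Put $c=\phi(u\sigma fz)=\phi(u\tau z)$; these two numbers agree because $\sigma fe=\tau e$. The pairs attached to $u\sigma$ and $u\tau$ are $(c,y)$ and $(x,c)$. Smoothing the displayed $\tau$ in $u\tau z$ gives $ufz$ and~$uz$. So if $u$ is not critical, then $c=\max(x,y)$ by~\eqref{E:skein}. In that case one of the two extensions is flat, and the other has the pair $(x,y)$. In particular neither is critical, and the first assertion follows.

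If $u$ is critical, then its two extensions cannot both be critical: this would require $c=y+2=x$ and $x=c+2$. Hence there is at most one critical word of each length. So the number of non-flat words grows by at most one when the length grows by one. This proves Claim~A.
\smallskip

The relations above are symmetric under reading words backwards. Claim~A therefore has a counterpart for words $v$ placed to the right of a word ending in~$e$. Call a pair $(u,v)$ \emph{good} if the four numbers
$$\phi(uev),\quad\phi(ufv),\quad\phi(uefv),\quad\phi(ufev)$$
have a common value, which we then denote by~$A$.
\smallskip

{\bf Claim B } The random pair $(u,v)$ is good with probability at least $1-3(R+1)2^{-R}$. If it is good, then $\phi(u\,u'ev'\,v)=\phi(u\,u'fv'\,v)=A$ for all words $u',v'$ in $\sigma,\tau$.
\smallskip

For fixed $v$, apply Claim~A with $z=ev$ and with $z=efv$. For all but $2(R+1)$ words $u$ we get $\phi(ufev)=\phi(uev)$ and $\phi(ufv)=\phi(uefv)$. For fixed~$u$, the counterpart gives $\phi(uefv)=\phi(uev)$ for all but $R+1$ words~$v$. This proves the first assertion. By the first assertion of Claim~A, for the same two words~$z$, appending a letter to $u$ takes a good pair to a good pair with the same value. By symmetry, so does putting a letter in front of~$v$. Claim~B follows by induction.
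\smallskip

Now fix a good pair, and put $\psi(a,b)=\phi(u\sigma^a\tau^bv)$ for $a,b\geqslant0$. By \eqref{E:skein} and Claim~B,
\begin{align}
\psi(a+1,b)&\leqslant\max(\psi(a,b),A),&&\text{with equality whenever }\psi(a,b)\neq A+2,\label{E:a}\\
\psi(a,b+1)&\leqslant\max(\psi(a,b),A),&&\text{with equality whenever }\psi(a,b)\neq A-2.\label{E:b}
\end{align}

{\bf Claim C } There is at most one pair $(a,b)$ with $\psi(a,b)<\max(A,\psi(0,0))-4$.
\smallskip

If $\psi(0,0)>A+2$, then $\psi$ is constant and there is nothing to prove. Otherwise it is enough to show that $\psi(a,b)<A-2$ holds for at most one pair.

By~\eqref{E:b}, if one of $\psi(a,b)$ and $\psi(a,b+1)$ exceeds~$A$, then they are equal. So for each~$a$, either $\psi(a,b)>A$ for all~$b$, or $\psi(a,b)\leqslant A$ for all~$b$. If the second alternative never occurs, we are done. Otherwise let $a_0$ be the least value for which it does. By~\eqref{E:a}, we have $\psi(a,b)=A$ for all $a>a_0$ and all~$b$. Thus $\psi(a,b)<A-2$ forces $a=a_0$. Finally, if $\psi(a_0,b)<A-2$, then \eqref{E:b} shows that $\psi(a_0,b')=A$ for all $b'>b$. This proves Claim~C.
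\smallskip

By Claims B and~C, with probability at least $1-3(R+1)2^{-R}-R^{-2}$ we have
$$\phi(w_R)\geqslant\max_{t\in\{1,e,f,ef,fe\}}\phi(utv)-4 .$$
On all these words, $\phi$ differs from the degree by at most~$CR$. By Lemma~\ref{L:Lip}(a), the maximum of $d(X(utv))$ is at least $\|X\|^+-3R$. The lemma is proven.
\end{proof}

Next we pass to $m$ strands. Every element of $\T$ is a product of the tangles~$e_i$ in which no circles appear. Since $\T$ is finite, there is one word $e_{i_1}\cdots e_{i_k}$ from which every $t\in\T$ can be obtained by deleting letters. For each $r\leqslant k$, choose three adjacent strands which include the strands $i_r$ and $i_r+1$. Let $w^{(r)}$ be an independent copy of $w_R$ on these strands, and put $s=w^{(1)}\cdots w^{(k)}$.

Let $X$ be a frame, and fix a sign. Let $t=c_1\cdots c_k$ realize $\|X\|^\pm$, where $c_r\in\{1,e_{i_r}\}$. Applying Lemma~\ref{L:three} to $w^{(r)}$, conditionally on the later factors, gives
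$$d^\pm\big(X(c_1\cdots c_{r-1}\,w^{(r)}w^{(r+1)}\cdots w^{(k)})\big)\geqslant d^\pm\big(X(c_1\cdots c_{r}\,w^{(r+1)}\cdots w^{(k)})\big)-CR$$
with probability at least $1-C/R^2$. Combining these $k$ inequalities, we find that for every frame
\begin{equation}\label{E:s}
\Prob\big(d^\pm(X(s))\geqslant\|X\|^\pm-CR\big)\geqslant1-C/R^2 .
\end{equation}

The last step is to find a copy of $s$ inside the walk. Each $\sigma_i^{\pm1}$ is a product of elements of the support of~$\mu$. So there is an integer $L$, with $R\leqslant L\leqslant CR$, such that every possible value of $s$ is a product of at most $L$ such elements. The identity is a product of some number $h\geqslant1$ of them. Fix an element $g$ of the support. After padding with copies of the identity, we find for each $s$ an exponent $0\leqslant i(s)<h$ such that $sg^{i(s)}$ is a product of exactly $L$ elements of the support. The law $\nu$ of $sg^{i(s)}$ therefore satisfies $\mu^{*L}\geqslant p^L\nu$.

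We may assume that $M$ is large, since bounded values of $M$ are covered by increasing~$C$. Take $R=\lfloor\kappa\log M\rfloor$, with $\kappa>0$ so small that $p^L\geqslant M^{-1/2}$. The probability that $Z_M$ contains no marked block is at most
$$\exp\big(-M^{-1/2}\lfloor M/L\rfloor\big)\leqslant C/(\log M)^2 .$$
If there is a marked block, take the first one, and condition on the marks and on all the other steps. Then $Z_M=\beta\,sg^{i(s)}\gamma$, with $\beta,\gamma$ fixed and of length at most~$CM$. By Lemma~\ref{L:Lip}(a), each of the $h$ frames $X_i(T)=X(\beta Tg^i\gamma)$, $0\leqslant i<h$, has $\|X_i\|^\pm\geqslant\|X\|^\pm-CM$. Apply \eqref{E:s} to all $h$ of them. With conditional probability at least $1-Ch/R^2$ we get
$$d^\pm(X(Z_M))=d^\pm(X_{i(s)}(s))\geqslant\|X\|^\pm-CM .$$
This completes the proof of Proposition~\ref{P:key}.
\end{proof}

\section{Examples}\label{S:examples}

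We now apply Theorem~\ref{T:main} to Khovanov homology, and to the invariants that it bounds.

\subsection{The diagonal grading of Khovanov homology}\label{S:Kh}

Fix a field. We recall the Khovanov complex of a diagram~$D$, following~\cite{Khovanov,BarNatan}. A generator is a complete smoothing of~$D$, together with a label $v_+$ or $v_-$ on each circle. If the smoothing uses $n_0$ $0$-smoothings and $n_1$ $1$-smoothings, we give the generator the grading
$$\delta=\#v_+-\#v_-+\tfrac12(n_0-n_1).$$
The differential lowers $\delta$ by~$2$, and all generators of one diagram have the same grading modulo~$2$. If $D$ is oriented, with writhe $\operatorname{wr}(D)$, and $(i,j)$ is the usual bigrading, then
\begin{equation}\label{E:delta}
\delta=j-2i-\tfrac12\operatorname{wr}(D).
\end{equation}
The homology $\Kh(D)$ is non-zero. Let $\delta_{\max}(D)$ and $\delta_{\min}(D)$ be its extreme gradings. The width of the link is $\frac12(\delta_{\max}-\delta_{\min})+1$.

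\begin{proposition}\label{P:Kh}
The function $d=\delta_{\max}$ is a degree function, and its spread is $2(\wid-1)$.
\end{proposition}

\begin{proof}
The homology of the mirror image is dual to that of~$D$, with the gradings negated~\cite[Section 7.3]{Khovanov}. Hence $d(\bar D)=-\delta_{\min}(D)$. This gives the formula for the spread, and shows that it is non-negative. By the K\"unneth formula, $d$ is additive under disjoint union, and a circle has degree~$1$. The rest of the invariance hypothesis follows from \eqref{E:delta} and the invariance of Khovanov homology, because a kink is positive exactly when its $0$-smoothing splits off a circle.

For the skein hypothesis, let $H_0$ be $\Kh(D_0)$ with its grading raised by~$\frac12$, and let $H_1$ be $\Kh(D_1)$ with its grading lowered by~$\frac12$. Their top gradings are $x$ and~$y$, and $x-y$ is an even integer. The generators with a $1$-smoothing at the given crossing span a subcomplex, so there is an exact sequence
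$$H_0^{\delta+2}\longrightarrow H_1^{\delta}\longrightarrow\Kh^{\delta}(D)\longrightarrow H_0^{\delta}\longrightarrow H_1^{\delta-2}.$$
It shows that $d(D)\leqslant\max(x,y)$. If $x\leqslant y$, then $H_1^y$ injects into $\Kh^y(D)$. If $x\geqslant y+4$, then $\Kh^x(D)$ surjects onto $H_0^x$. So equality holds unless $x=y+2$.

Finally we consider a connected sum. Join $D$ and $D'$ through one crossing, to obtain a diagram $D_\times$ whose smoothings at that crossing are $D\sqcup D'$ and $D\#D'$. The crossing can be removed by turning $D'$ over in space. This changes the writhe by one, and gives a diagram with the same cube of smoothings as $D\#D'$. Hence $|d(D_\times)-d(D\#D')|=\frac12$. Now apply the skein hypothesis to this crossing. If $x=y+2$, the degrees of the two smoothings differ by~$1$. If not, both are at most $d(D_\times)+\frac12$. In either case $d(D\sqcup D')\leqslant d(D\#D')+1$, as required.
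\end{proof}

\subsection{Plats and closed braids}

We can now prove the theorem stated in the introduction.

\begin{proposition}\label{P:width}
Let $m\geqslant5$. There is a constant $\lambda>0$ such that $\wid(\cl(Z_Nt))/N\to\lambda$ in probability for every $t\in\T_0$, and in particular for the plat closure. For every $\epsilon>0$, the closed braid $\cl(Z_N)$ has width at least $(\lambda-\epsilon)N$ with probability tending to~$1$.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:Kh} and Theorem~\ref{T:main}, with $\lambda=\ell/2$, it suffices to show that the links $\cl(\beta t)$ with $t\in\T_0$ have unbounded width.

We choose a tangle $t\in\T_0$ with the same arcs at the top and at the bottom. It joins the points $3,4$ and the points $2,5$. If $m$ is even it also joins $1,6$, and if $m$ is odd the first strand runs through. The remaining points are joined in adjacent pairs. If $\beta$ involves only the first three strands, then $\cl(\beta t)$ is the closure of the $3$-braid~$\beta$, together with some disjoint circles. In particular every torus link $T(3,3k)$ occurs in this way.

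The rational Khovanov homology of $T(3,3k)$ has width $k+2$ for $k\geqslant 1$, by the computations of Turner and Sto\v si\'c~\cite{Turner,Stosic}; see~\cite[Section 4]{Lowrance}. By the universal coefficient theorem, the width over any field is at least as large. Adding circles does not decrease it.
\end{proof}

\begin{remark}\label{R:small}
A plat on at most four strands is a two-bridge link or a trivial link, and so has bounded width. The width of a closed $3$-braid is, up to a bounded error, the absolute value of the number of full twists in its Murasugi normal form~\cite{Lowrance}. That number is a quasimorphism, so for a symmetric measure the width is $o(N)$ with high probability. Thus Proposition~\ref{P:width} cannot be extended to $4$-plats or to closed $3$-braids.
\end{remark}

\subsection{Turaev genus, dealternating number and the Jones polynomial}

Let $D$ be a diagram with $c(D)$ crossings and $k$ connected pieces. Suppose that its all-$0$ and all-$1$ smoothings have $s_0$ and $s_1$ circles. The \emph{Turaev genus} of $D$ is
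$$g(D)=\tfrac12\big(2k+c(D)-s_0-s_1\big).$$
Its \emph{dealternating number} $\operatorname{dalt}(D)$ is the least number of crossing changes that make it alternating. The invariants $g_T(K)$, $\operatorname{dalt}(K)$ and $c(K)$ of a link $K$ are the minima of these three quantities over all its diagrams.

For a connected diagram, the width is at most $g(D)+2$~\cite{CKS} (see also~\cite{Lowrance}), and $g(D)\leqslant\operatorname{dalt}(D)$~\cite{AK}. For any diagram, the span of the Jones polynomial $V$ is at most $c(D)-g(D)+k-1$~\cite{Turaev}.

\begin{proposition}
Let $m\geqslant5$, and let $K_N$ be the closed braid of~$Z_N$, or its plat closure if $m$ is even. There are constants $\rho,\rho',C>0$ such that, with probability tending to~$1$,
$$\rho N\leqslant g_T(K_N)\leqslant\operatorname{dalt}(K_N)\leqslant c(K_N)\leqslant CN$$
and
$$\operatorname{span}V(K_N)\leqslant(1-\rho')\,c(K_N).$$
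\end{proposition}

\begin{proof}
The link $K_N$ has at most $m$ components, so each of its diagrams $D$ has at most $m$ connected pieces. The spread, the Turaev genus and the dealternating number are additive over the pieces. Hence $\wid(K_N)\leqslant g(D)+m+1$ and $g(D)\leqslant\operatorname{dalt}(D)\leqslant c(D)$. By Proposition~\ref{P:width}, with probability tending to $1$ every diagram of $K_N$ has $g(D)\geqslant\rho N$, where $\rho=\lambda/2$. Since $c(K_N)\leqslant|Z_N|\leqslant CN$, this gives the first chain of inequalities.

Applying the bound on the span to a minimal diagram gives
$$\operatorname{span}V(K_N)\leqslant c(K_N)-\rho N+m.$$
For large $N$ this is at most $(1-\rho/2C)\,c(K_N)$.
\end{proof}

\end{document}
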